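# On the Convergence of the Running Coupling Obtained from the Effective Action

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective action of a gauge theory in a strong background field gives the inverse running coupling as a sum of leading, next-to-leading and higher logarithms. We determine when this sum converges. At any finite loop order we bound its error uniformly in the scale, and we find its exact radius of convergence under a sign condition and in the limit of large logarithms. For the full β-function, the sum has a nonzero radius at one nontrivial scale if and only if the β-function does. We also find its exact rate of factorial growth, and show that it inherits Borel summability uniformly in the scale.

## I. Introduction

The trace anomaly ties the effective Lagrangian of a gauge theory in a strong constant field to the running coupling [1]. The renormalization group organizes the same Lagrangian into leading-log (LL), next-to-leading-log (NLL) and, in general, N$^n$LL sums [2]. By equating the two forms, McKeon and Patrushev [3] obtained a series for the inverse coupling. They checked it against the usual perturbative solution through order $\lambda_0^{12}$ and expected agreement to all orders. This series and its reciprocal have since been developed in refs. [4, 5] and, most recently, in refs. [6, 7]. These works compute successive terms, but do not establish whether the sum over $n$ exists.

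In this paper we answer that question. After deriving the all-order identity, we obtain four results.

1. At any finite loop order, the series converges in one disc of initial couplings for all scales on the weak-coupling side, with the explicit error of eq. (10).
2. Under a sign condition, it converges exactly up to the Landau singularity, eq. (14). At two loops this gives the radius at every scale, eq. (15).
3. For large logarithms, the radius tends to the modulus of the nearest nontrivial zero of the β-function, real or complex, eqs. (17, 18).
4. For the full β-function, the series diverges exactly when the β-function does, at the rate given by eq. (21). A Borel summable β-function gives a uniformly Borel summable series, eq. (23).

## II. The Running Coupling and the Sum of Its Logarithms

Let $\Phi=F_{\mu\nu}F^{\mu\nu}$ and $t=\frac14\ln(\lambda_0^2\Phi/\mu^4)$. The running coupling satisfies $d\bar\lambda/dt=\sum_{k\ge0}b_{2k+3}\bar\lambda^{2k+3}$ with $\bar\lambda(0)=\lambda_0$. The coefficients are real and $b_3\ne0$. The two forms of the Lagrangian compared in ref. [3] are

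$$L=-\frac14\frac{\lambda_0^2}{\bar\lambda^2(t)}\Phi,\qquad L=\sum_{n\ge0}S_n(\lambda_0^2t)\,\lambda_0^{2n}\,\Phi, \tag{1}$$

where

$$\frac{dS_n}{d\xi}=2\sum_{k=0}^n b_{2k+3}\Big[\xi\frac{d}{d\xi}+n-k-1\Big]S_{n-k},\qquad S_n(0)=-\tfrac14\delta_{n0}. \tag{2}$$

We use the variables

$$a=\lambda_0^2,\quad x=\bar\lambda^2(t),\quad y=\frac ax,\quad u=1-2b_3at,\quad B(x)=1+\sum_{k\ge1}c_kx^k, \tag{3}$$

with $c_k=b_{2k+3}/b_3$. Throughout, $u>0$. The range $u>1$ is the weak-coupling side, which is the ultraviolet in an asymptotically free theory. The equation for the coupling becomes

$$\partial_uy=B(a/y),\qquad y|_{u=1}=1. \tag{4}$$

It has a unique formal solution

$$y=\sum_{n\ge0}Y_n(u)a^n,\qquad Y_0=u,\quad Y_1=c_1\ln u, \tag{5}$$

in which $Y_n$ involves only $c_1,\dots,c_n$. The reciprocal series $x=\sum X_n(u)a^{n+1}$ is the conventional N$^n$LL expansion.

Let $R(u)$ be the radius of convergence of eq. (5) in $a$ at fixed $u$. If $B$ is analytic, the solution of eq. (4) is analytic in $a$ wherever it exists, and the $Y_n$ are its Taylor coefficients. Hence for $0<a<R(u)$ the sum equals the true solution, provided that solution exists for all initial couplings in $[0,a]$.

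**The identity to all orders.** Write $1/B(x)=\sum d_kx^k$ and $G(x)=\sum_{k\ge2}d_kx^{k-1}/(k-1)$, and define

$$\Psi(a,\eta)=\int_1^\eta\Big[1-\frac1{B(a/s)}\Big]ds=a\big[c_1\ln\eta+G(a/\eta)-G(a)\big]. \tag{6}$$

Separating variables in eq. (4) gives the following identity of formal series:

$$y=u+\Psi(a,y). \tag{7}$$

From eq. (6), $(a\partial_a+\eta\partial_\eta)\Psi=\Psi+1-1/B(a)$. Differentiating eq. (7) with respect to $a$ therefore gives

$$B(a)\,(y-a\partial_ay)=\big[1+(u-1)B(a)\big]\,B(a/y). \tag{8}$$

Replace $B(a/y)$ by $\partial_uy$ and put $u=1-2b_3\xi$. The coefficient of $a^n$ in eq. (8) is then eq. (2) for $-Y_n/4$, with the same initial value. Thus $Y_n=-4S_n$ for every $n$, as was expected in ref. [3]. Lagrange's inversion formula, applied to eq. (7), gives all the terms at once:

$$y=u+\sum_{m\ge1}\frac1{m!}\,\partial_u^{m-1}\Psi(a,u)^m. \tag{9}$$

For example, $Y_2=(c_1^2-c_2)(1/u-1)+c_1^2(\ln u)/u$. These formal steps are elementary. We now use them to study convergence.

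**A bound uniform in the scale.** Suppose that $B$ is holomorphic and $\operatorname{Re}B\ge0$ in $|x|<r$. The condition $\sum_{k\ge1}|c_k|r^k\le1$ is sufficient. Since $B(0)=1$, we have $\operatorname{Re}B>0$ in this disc.

For $|a|<r$, the right side of eq. (4) is bounded on the half-plane $\operatorname{Re}y\ge1$ and has positive real part there. The solution therefore stays in this half-plane, exists for all $u\ge1$, and is holomorphic in $|a|<r$.

Carathéodory's inequality says that if $f=\sum f_na^n$ has nonnegative real part in $|a|<r$, then $|f_n|\le2r^{-n}\operatorname{Re}f_0$ for $n\ge1$. Applying it to $y-1$, we find that *for all $u\ge1$, $n\ge1$, $N\ge0$ and $|a|<r$,*

$$|Y_n(u)|\le\frac{2(u-1)}{r^n},\qquad \Big|y-\sum_{n=0}^NY_na^n\Big|\le2(u-1)\frac{(|a|/r)^{N+1}}{1-|a|/r}. \tag{10}$$

Applying it to $1/y$ gives $|X_n|\le2/(ur^n)$. The constant 2 in the bound on $Y_n$ is optimal, since $Y_n'(1)=c_n$ and $B=(r+x)/(r-x)$ has $c_n=2r^{-n}$.

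**The exact radius and the Landau singularity.** Let $B$ be a nonconstant polynomial, let $u\ne1$, and assume that

$$(1-u)\,c_k\ge0\quad\text{for all }k\ge1.$$

Put $\ell=-\ln y=-\ln u+\sum_{n\ge1}\ell_na^n$. Eqs. (4, 8) give $\partial_u\ell=-V(1+a\partial_a\ell)$, where

$$V=\frac{B(a)}{1+(u-1)B(a)}=\frac1u+\frac{B(a)-1}{u^2}\sum_{j\ge0}\Big[\frac{(1-u)(B(a)-1)}{u}\Big]^j\equiv\frac1u+\sum_{k\ge1}v_k(u)a^k. \tag{11}$$

Each $v_k$ vanishes or has the sign of $1-u$, throughout the interval between 1 and $u$. At order $a^n$,

$$\ell_n(u)=u^{-n}\int_u^1s^n\Big[v_n(s)+\sum_{k=1}^{n-1}(n-k)\,v_k(s)\,\ell_{n-k}(s)\Big]ds. \tag{12}$$

By induction, $\ell_n(u)\ge0$ for all $n\ge1$.

We next locate the singularity at real $a>0$. If $B$ has no zero on $[a,\infty)$, eq. (4) gives $\int_y^1d\eta/B(a/\eta)=1-u$. The coupling becomes infinite when $y=0$, that is, when

$$I(a)\equiv\int_0^1\frac{d\eta}{B(a/\eta)}=1-u. \tag{13}$$

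There are two cases.

- If $u<1$ and $c_k\ge0$, then $I$ decreases strictly from 1 to 0 on $(0,\infty)$.
- If $u>1$ and $c_k\le0$, then $B$ has a single positive zero $z$. For $0\le a\le z$ we have $0\le\partial_uy\le1$, so the solution exists for all $u\ge1$. On $(z,\infty)$, $-I$ decreases strictly from $\infty$ to 0.

In both cases eq. (13) has a unique root $a_L(u)$. The solution $y$ is positive and analytic for $0\le a<a_L$, and tends to zero as $a\uparrow a_L$.

By Pringsheim's theorem, a power series with nonnegative coefficients and finite radius is singular at the positive point of its circle of convergence. Hence the series for $\ell$ converges in $|a|<a_L$, and so do those for $y=e^{-\ell}$ and $x=ae^{\ell}$.

Suppose that $R(u)>a_L$. Then $y$ is holomorphic and vanishes at $a_L$, so $B(a/y)$ has a pole there. But $|B|$ increases strictly on $[a_L,\infty)$, so

$$(1-u)B(a_L)=\int_0^1\frac{B(a_L)}{B(a_L/\eta)}\,d\eta<1 .$$

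The bracket in eq. (8) is thus nonzero at $a_L$. The right side of eq. (8) then has a pole while the left side does not, which is impossible. We conclude that *if $(1-u)c_k\ge0$ for all $k\ge1$, then*

$$R(u)=a_L(u). \tag{14}$$

The conventional series has the same radius, because $x\to\infty$ at $a_L$. Its coefficients are nonnegative, so for $0<a<a_L$ its partial sums increase to the exact coupling.

At two loops $Y_n\propto c_1^n$. The radius depends only on $|c_1|$, and we may choose the sign of $c_1$ so that eq. (14) applies. Eq. (13) then reads $c_1a\ln[1+1/(c_1a)]=u$. With $\bar u=u[1+1/(c_1a)]$, we obtain *for every $u>0$, $u\ne1$,*

$$R(u)=\frac{u}{|c_1|\,|u-\bar u|},\qquad \bar ue^{-\bar u}=ue^{-u},\quad\bar u\ne u. \tag{15}$$

Here $\bar u=-W(-ue^{-u})$, with the Lambert branch $W_0$ for $u>1$ and $W_{-1}$ for $u<1$.

As an example, take five-loop QCD in the $\overline{\rm MS}$ scheme with five flavours, rescaled so that $x=\alpha_s/\pi$. The coefficients $c_1,\dots,c_4\approx1.26,\ 1.47,\ 9.8,\ 7.9$ [8] are positive, and $\sum c_k\pi^{-k}<0.97$. We may therefore take $r=1/\pi$.

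For any initial value $\alpha_s<1$, the series then converges for every $u>1-I(a)$, that is, at every scale above the Landau singularity. It diverges for $0<u<1-I(a)$. Also $y\ge u$ when $u\ge1$. For an initial value $\alpha_s=0.118$, eq. (10) thus shows that the N$^4$LL truncation differs from the exact five-loop $y$ by a relative amount below $2(0.118)^5/0.882<5.2\times10^{-5}$ at all higher scales.

**The radius for large logarithms.** Now let $B$ be any nonconstant polynomial, and let $\rho$ be the smallest modulus of its zeros. Then $G$ is holomorphic in $|a|<\rho$.

Fix $r<\rho$. For $u\ge2$, $|a|\le r$ and $|\eta-u|\le u/2$, eq. (6) gives $\Psi=O(\ln u)$ uniformly. By Rouché's theorem, for large $u$ eq. (7) has exactly one root in this $\eta$-disc. The root is simple, and hence holomorphic in $a$. It follows that $\liminf R(u)\ge\rho$, and that $x=a/y\to0$ locally uniformly in $|a|<\rho$ as $u\to\infty$.

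If $B$ is linear, the opposite inequality follows from eq. (15). Let $\deg B\ge2$, and suppose that $R(u_j)>r>\rho$ along a sequence $u_j\to\infty$. Denote the sums in $|a|<r$ by $y_j$. They satisfy eq. (8) as meromorphic functions.

For large $j$, $-1/(u_j-1)$ is not a critical value of $B$, so the bracket in eq. (8) has only simple zeros. A zero of $y_j$ would give $B(a/y_j)$ a pole of order at least two, which the bracket cannot cancel. Hence $x_j=a/y_j$ is holomorphic in $|a|<r$ and vanishes only at $a=0$. In terms of $x_j$, eq. (8) reads

$$a^2B(a)\,\partial_ax_j=\big[1+(u_j-1)B(a)\big]\,x_j^2\,B(x_j). \tag{16}$$

Let $z$ be a zero of $B$ with $|z|=\rho$. On the connected set $\Omega=\{0<|a|<r,\ B(a)\ne0\}$, eq. (16) is a regular differential equation with the constant solution $z$. By uniqueness, the nonconstant function $x_j$ never equals $z$ on $\Omega$.

The $x_j$ thus omit the two values $0$ and $z$, and by Montel's theorem they form a normal family on $\Omega$. Every limit function vanishes for $0<|a|<\rho$, so $x_j\to0$ locally uniformly on $\Omega$. Choose a circle in $\Omega$, centred at the origin, of radius greater than $\rho$. The maximum principle then gives $x_j(z)\to0$.

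However, eq. (8) at $a=z$ says that $B(x_j(z))=0$, so $|x_j(z)|\ge\rho$. This contradiction shows that *for every nonconstant polynomial $B$,*

$$\lim_{u\to\infty}R(u)=\rho. \tag{17}$$

In particular, for $a>\rho$ the series diverges at all sufficiently large $u$. This happens even when $B$ has no positive zero and the coupling itself tends smoothly to zero.

The limit is often attained. Suppose that each zero $z$ of modulus $\rho$ is simple and that $zB'(z)$ is not a negative real number. Partial fractions give, uniformly in $|a|<\rho$,

$$U\equiv u-aG(a)=u-\sum_{|z|=\rho}\frac{\ln(1-a/z)}{zB'(z)}+O(1).$$

At most one of these logarithms is large at any $a$, and its large part is real and negative. So $U$ lies within a bounded distance of one of the rays $u+s/(zB'(z))$, $s\ge0$. None of these rays points along the negative real axis. Hence there is an $\epsilon>0$ such that, for large $u$, $|U|\ge\epsilon u$ and the distance from $U$ to $(-\infty,0]$ is at least $2\epsilon|U|$.

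Eq. (7) can be written as $y=U+a[c_1\ln y+G(a/y)]$. On the disc $|y-U|\le\epsilon|U|$ the last term is $O(\ln|U|)$. Rouché's theorem gives a unique root $y=U+O(\ln|U|)$, which is holomorphic in $|a|<\rho$ and unbounded as $a\to z$. *Under the stated condition on the zeros, therefore,*

$$R(u)=\rho\quad\text{for all sufficiently large }u. \tag{18}$$

At three loops with $0<c_1^2<4c_2$, the number $zB'(z)=z/\bar z-1$ is not real. Eq. (18) then applies with $\rho=c_2^{-1/2}$.

**The full β-function.** Now let $B$ be an arbitrary formal series, and fix one value $u\ne1$. By eq. (7), the series $x(a)=a/u+\dots$ satisfies

$$G(a)-G(x(a))=H(a),\qquad H\equiv c_1\ln y-\frac{y-u}{a},\qquad H(0)=0 .$$

If $u>1$, set $g=x$ and $K=H$. If $u<1$, let $g$ be the compositional inverse of $x$, and set $K=-H\circ g$. In both cases

$$G-G\circ g=K,\qquad g=\gamma a+O(a^2),\quad\gamma=\min(u,1/u)<1. \tag{19}$$

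Since $\gamma^k\ne1$ for $k\ge1$, eq. (19) has only one formal solution with $G(0)=0$.

If $R(u)>0$, then $g$ and $K$ converge, and $g$ contracts a small disc about the origin. As in Koenigs' classical treatment of an attracting fixed point, the series $K+K\circ g+K\circ g\circ g+\dots$ converges geometrically on that disc and solves eq. (19). Thus $G$ converges, and so does $1/B=1-c_1x+x^2G'$. Conversely, a convergent $B$ gives $R(u)>0$ by analytic dependence on $a$ in eq. (4). Hence, *for any single $u\ne1$,*

$$R(u)>0\iff B\text{ has a nonzero radius of convergence}. \tag{20}$$

It is essential that $u$ is held fixed. At fixed $t$ the map $a\mapsto x$ is tangent to the identity, and it can converge although the β-function diverges. The map $a\mapsto e^a-1$ is an example [9].

To measure factorial divergence, define $\tau(f)=\limsup(|f_n|/n!)^{1/n}\in[0,\infty]$ for $f=\sum f_na^n$. Thus $1/\tau(f)$ is the radius of convergence of the Borel transform. Estimating eqs. (9, 19) as in the Appendix, we find that *for every formal $B$ and every $u\ne1$,*

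$$\limsup_{n\to\infty}\Big(\frac{|Y_n(u)|}{n!}\Big)^{1/n}=\max\Big(1,\frac1u\Big)\,\limsup_{n\to\infty}\Big(\frac{|c_n|}{n!}\Big)^{1/n}. \tag{21}$$

Eqs. (20, 21) also hold for the conventional series, since taking a reciprocal preserves both convergence and $\tau$.

A divergent series can still determine the coupling. Let $D$ be either the interval $0<x<\varepsilon$, with $B$ real and continuously differentiable on it, or the disc $\operatorname{Re}(1/x)>1/\varepsilon$, with $B$ holomorphic on it. Assume that, with $c_0=1$,

$$\Big|B(x)-\sum_{k<N}c_kx^k\Big|\le CA^NN!\,|x|^N\qquad(x\in D,\ N\ge1). \tag{22}$$

Reduce $\varepsilon$ if necessary so that $CA\varepsilon\le\frac12$ and $2CA^2\varepsilon^2\le\frac12$. In the Appendix we compare $B$ with its truncations and find that, *for all $a\in D$, $N\ge2$ and $u\ge1$,*

$$\Big|y-\sum_{n<N}Y_n(u)a^n\Big|\le3\,\big(A'N|a|\big)^N,\qquad A'=2(1+2C)A. \tag{23}$$

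The right side does not depend on $u$. For small $a>0$, the choice $N=\lfloor1/(eA'a)\rfloor$ leaves an error of at most $3e^{-N}$ for all $u\ge1$.

When $D$ is the disc we can use the Nevanlinna–Sokal theorem [10]. It states that a function holomorphic in $D$, with remainders bounded as in eq. (22), equals the Borel sum of its series throughout $D$. Since $N^N\le e^NN!$, eq. (23) and eq. (A5) below give such bounds for $y-u-c_1a\ln u$, with constants independent of $u$. The Borel sum of eq. (5) is therefore the exact $y$ for every $u\ge1$, on one common disc.

## III. Discussion

The series of ref. [3] converges for small coupling at each finite loop order. Under the sign condition of eq. (14), its radius is set by the Landau singularity. For large logarithms it is set by the nearest nontrivial fixed point, even a complex one. When all loops are kept, summing logarithms never cures a divergence of the β-function.

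The closest earlier convergence result we know of is due to Magradze [11]. He proved convergence of a different series, in powers of the exact two-loop coupling, and found its radius at three and four loops. Österman [12] applied Lagrange inversion to the running coupling with Padé-approximated β-functions. Convergence domains for logarithmic series of the Lambert function are studied in ref. [13]. Courtiel and Yeats [14] give formulas and asymptotics for each N$^n$LL function of a Green function at fixed $n$. We are not aware of earlier versions of eqs. (10, 14, 15, 17, 18, 20).

It is known that factorially bounded and Borel summable series are stable under composition and the solution of implicit equations [15, 16]. Such theorems apply to eq. (7) locally in $u$. Eq. (21) adds the exact rate and the converse, and eq. (23) adds explicit constants valid on the whole range $u\ge1$.

Some questions remain open. Beyond two loops we have not found $R(u)$ exactly at intermediate $u$ when the sign condition fails. Eq. (22) is a hypothesis, which we do not claim for any particular gauge theory. We have also not treated the expansion in $1/\ln(\mu/\Lambda)$, its partial and nested resummations [17, 6], or theories with several couplings [7].

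## Appendix

**Derivation of eq. (21).** For $\sigma>0$ define $\|f\|_\sigma=\sum|f_n|\sigma^n/n!$. The series of finite norm form a Banach algebra, because $(m+n)!\ge m!\,n!$. The norm is finite if $\sigma\tau(f)<1$, and a finite norm implies $\sigma\tau(f)\le1$. Multiplication or division by $a$, and differentiation, leave $\tau$ unchanged. We need three further properties.

(i) If $f=ah$, then $\|f^k\|_\sigma\le(\sigma\|h\|_\sigma)^k/k!$. Substituting $f$ into a convergent series therefore does not increase $\tau$. In particular $\tau(G)=\tau(1/B)=\tau(B)$, $\tau(x)=\tau(y)$ and $\tau(H)\le\tau(y)$.

(ii) Let $g=\gamma a(1+ah)$ with any $\gamma>0$. Since $\binom kj/(k+j)!\le1/(j!\,k!)$,

$$\|g^k\|_\sigma\le\gamma^k\sum_j\binom kj\frac{\sigma^{k+j}\|h\|_\sigma^j}{(k+j)!}\le e^{\sigma\|h\|_\sigma}\frac{(\gamma\sigma)^k}{k!}. \tag{A1}$$

Hence $\tau(f\circ g)\le\max(\gamma\tau(f),\tau(g))$.

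(iii) The inverse of $a+a^2h$ is $a+\sum_{m\ge1}(-1)^m\partial_a^{m-1}(a^{2m}h^m)/m!$. We have

$$\frac{(2m+j)!\,j!}{(m+j)!^2}=\prod_{i=1}^m\frac{m+j+i}{j+i}\le\binom{2m}m\le4^m. \tag{A2}$$

The $m$-th term of the inverse therefore has norm at most $\sigma(4\sigma\|h\|_\sigma)^m/m!$, and these bounds are summable. After rescaling, $\tau(g^{-1})\le\tau(g)/\gamma$ for $g$ as in (ii).

For the upper bound in eq. (21), suppose $\tau(G)<\infty$ and take $\sigma$ with $\sigma\max(1,1/u)\tau(G)<1$. For small $\delta$, eq. (6) gives $\|\Psi(\cdot,\eta)/a\|_\sigma\le M$ on $|\eta-u|=\delta$, with $M$ finite. Cauchy's formula in eq. (9) then yields

$$\|y\|_\sigma\le u+\sum_{m\ge1}\frac{\sigma^m}{m!}\,\frac{M^m}{m\,\delta^{m-1}}<\infty. \tag{A3}$$

Thus $\tau(y)\le\max(1,1/u)\,\tau(B)$.

For the lower bound, suppose $\tau(y)<\infty$ and put $T=\min(1,u)\,\tau(y)$. By (i)–(iii), the series $g$ and $K$ of eq. (19) satisfy $\tau(g),\tau(K)\le T$. Take $\sigma$ with $\sigma T<1$, write $g=\gamma a(1+ah)$, and choose $k_0\ge1$ with $\gamma^{k_0}e^{\sigma\|h\|_\sigma}\le\frac12$. By eq. (A1), the map $f\mapsto f\circ g$ has norm at most $\frac12$ on series that are $O(a^{k_0})$.

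Write $G=P+f$, where $P$ is a polynomial of degree less than $k_0$ and $f=O(a^{k_0})$. Then $f-f\circ g=K-P+P\circ g$. The right side is $O(a^{k_0})$ and has finite norm. The Neumann series gives a solution of finite norm, and by formal uniqueness this solution is $f$. Hence $\tau(B)=\tau(G)\le T$. The two bounds prove eq. (21), including the case in which both sides are infinite.

**Derivation of eq. (23).** Put $p=(1+u)/2$. Suppose that along a solution of eq. (4), for $u\ge1$,

$$|c_1a|\le\frac12,\qquad|B(a/y)-1|\le\frac1{2|y|},\qquad\Big|B(a/y)-1-\frac{c_1a}y\Big|\le\frac1{2|y|^2}. \tag{A4}$$

Then $\operatorname{Re}\partial_uy\ge\frac12$, so $\operatorname{Re}y\ge p$. Integrating the second inequality gives $|y-u|\le\ln p$. Next,

$$\partial_u(y-u-c_1a\ln u)=\Big[B(a/y)-1-\frac{c_1a}{y}\Big]+c_1a\,\frac{u-y}{uy}.$$

Since $u\ge p$ and $du=2\,dp$, it follows that

$$|y-u-c_1a\ln u|\le\int_1^\infty\frac{1+\ln p}{p^2}\,dp=2. \tag{A5}$$

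For $a\in D$, eq. (22) and the choice of $\varepsilon$ give eq. (A4) as long as $\operatorname{Re}y\ge1$ and $a/y\in D$. The first condition persists because $\operatorname{Re}\partial_uy\ge\frac12$. The second persists because

$$\partial_u\operatorname{Re}(y/a)\ge\operatorname{Re}(1/a)-CA/|y|>1/\varepsilon-CA>0 .$$

The solution thus exists for all $u\ge1$ and obeys eq. (A5).

Now let $B_N=\sum_{k<N}c_kx^k$, $\kappa=1+2C$ and $r_N=1/(\kappa AN)$. Eq. (22) implies $|c_k|\le CA^kk!$, so

$$\sum_{k=1}^{N-1}|c_k|r_N^k\le C\sum_{k\ge1}\kappa^{-k}=\frac12. \tag{A6}$$

The solution $y_N$ belonging to $B_N$ therefore satisfies eqs. (A4, A5) for all complex $a$ with $|a|\le r_N$. By Cauchy's inequality, its Taylor coefficients of order $n\ge2$ are at most $2r_N^{-n}$ in modulus. For $n<N$ these coefficients are the $Y_n$. Put $q=2|a|/r_N=A'N|a|$.

If $q\ge1$, eq. (A5) bounds the left side of eq. (23) by $2+2\sum_{n=2}^{N-1}(q/2)^n\le3q^N$.

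If $q<1$, the terms of $y_N$ with $n\ge N$ contribute at most $4(q/2)^N\le q^N$. It remains to bound $\Delta=y-y_N$. Since $|a|<r_N/2$, eq. (A6) gives $\sum_{k<N}k|c_k||a|^k\le\frac14$. Both $|y|$ and $|y_N|$ are at least $p$, so eq. (22) gives

$$|\partial_u\Delta|\le p^{-2}\Big(CA^NN!\,|a|^N+\tfrac14|\Delta|\Big).$$

As $\int_1^\infty p^{-2}du=2$, Gronwall's inequality yields

$$|\Delta|\le2e^{1/2}CA^NN!\,|a|^N\le2e^{1/2}C(2\kappa)^{-N}q^N\le q^N .$$

The total error in this case is at most $2q^N$. This completes the proof of eq. (23).
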